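# A short proof of the Nullstellensatz for Leavitt path algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koç and Özaydın determined which quotients of a Leavitt path algebra are again Leavitt path algebras, and deduced a noncommutative Nullstellensatz. We prove their theorem, for arbitrary graphs and fields, directly from the defining relations. The proof needs neither the classification of ideals nor that of projective modules.

## 1. Introduction

Let $K$ be a field. All algebras and homomorphisms are over $K$. Graphs may have any cardinality, may have infinite emitters, and may be empty. We write $L(\Gamma)$ for the Leavitt path algebra of $\Gamma$. If $c$ is a cycle based at $v$ and $h\in K[t]$, then $h(c)$ is computed with $c^0=v$.

Let $J$ be an ideal of $L(\Gamma)$. Call a cycle $c$ **algebraic** (modulo $J$) if its base is not in $J$ and $h(c)\in J$ for some $h\neq0$. Let $f_c$ be the monic such $h$ of least degree. Up to scalars, the elements $f_c(c)$ are the "canonical polynomial generators" of [KÖ]. As there, $J$ is called **dlf** if every $f_c$ is a product of distinct linear factors in $K[t]$.

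**Theorem** (Koç–Özaydın [KÖ, §3.3]). *The quotient $A=L(\Gamma)/J$ is isomorphic to a Leavitt path algebra if and only if $J$ is dlf.*

**Corollary** (Nullstellensatz [KÖ, §3.3]). *Suppose that every $f_c$ splits over $K$, as happens when $K$ is algebraically closed. Then the prime radical, the upper nilradical and the Jacobson radical of $A$ are the same ideal $N$, and $A/N$ is isomorphic to a Leavitt path algebra. Moreover, $A$ is isomorphic to a Leavitt path algebra if and only if $N=0$.*

### Previous work

Tomforde [T] proved the case of graded ideals. Abrams, Greenfeld, Mesyan and Rangaswamy [AGMR, Theorem 3.3] characterized the semiprime ideals by square-free polynomials. The only proof of the full theorem that I know is the one in [KÖ]. It uses three structure theorems:

1. the classification of graded ideals and their quotients [T];
2. the description of generators of arbitrary ideals [R];
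3. the description of finitely generated projective modules ([AMP], [AAS, Corollary 3.2.11]), which rests on Bergman's work [B].

For necessity, [KÖ] goes on to classify the finitely generated projectives with finite-dimensional endomorphism algebra. For sufficiency, it changes the graph three times and identifies a kernel by means of the second theorem above.

### What is new

The statements are those of [KÖ]. The contribution is a proof that uses none of these structure theorems and quotes no result about Leavitt path algebras. It has two short lemmas and two main steps.

* **Necessity.** An explicit homomorphism realizes each residue field of $K[t]/(f_c)$ as the corner at a vertex. The grading forces this field to be $K$.
* **Sufficiency.** We find the new vertices and edges inside $A$, and map the new Leavitt path algebra onto $A$. It remains only to check that a kernel is zero, so generators of $J$ are never needed.

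Several ingredients are known, and are proved here in the form we need. Lemma 1 is a weak form of the Reduction Theorem ([AMMS, Proposition 3.1], [AAS, Theorem 2.2.11]), and its proof follows the usual pattern; compare [BS, §3]. Using reduction to reach a vertex from a minimal ideal is an idea from socle theory [AMMS]. Splitting a vertex at which the Cuntz–Krieger relation fails is the standard device for relative graph algebras ([MT], [AAS, Theorem 1.5.18]). Replacing a cycle by one sink per root is the idea of [KÖ], and we arrive at the same graph.

## 2. Definitions

A graph $F$ has vertices $F^0$, edges $F^1$, and source and range maps $s,r$. A vertex is a *sink* if it emits no edges, and *regular* if it emits a finite nonzero number. Paths are written from left to right, and vertices are paths of length $0$. A *cycle* is a closed path of positive length whose edges have distinct sources.

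The algebra $L(F)$ has generators $v\in F^0$ and $e,e^*$ for $e\in F^1$, with relations

* **(R)** $vw=\delta_{v,w}v$, $\quad s(e)e=e=e\,r(e)$, $\quad r(e)e^*=e^*=e^*s(e)$;
* **(CK1)** $e^*e'=\delta_{e,e'}\,r(e)$;
* **(CK2)** $v=\sum_{s(e)=v}ee^*$ for every regular vertex $v$.

It is $\mathbb Z$-graded by $\deg v=0$, $\deg e=1$, $\deg e^*=-1$. Put $v^*=v$ and $(e_1\cdots e_n)^*=e_n^*\cdots e_1^*$. For paths $\alpha,\beta$, the product $\alpha^*\beta$ is $\gamma$ if $\beta=\alpha\gamma$, is $\gamma^*$ if $\alpha=\beta\gamma$, and is $0$ otherwise. Hence the *monomials* $\alpha\beta^*$ with $r(\alpha)=r(\beta)$ span $L(F)$.

We recall why **paths are linearly independent**. Take the vector space whose basis consists of the infinite paths and the finite paths ending at sinks. Let $v$ fix the paths starting at $v$, let $e$ prepend $e$, and let $e^*$ delete an initial $e$. Each operation gives $0$ where it does not apply. The relations hold and every vertex acts nontrivially, so vertices are nonzero in $L(F)$. A relation $\sum k_\alpha\alpha=0$ may be assumed homogeneous, and left multiplication by $\alpha^*$ then gives $k_\alpha r(\alpha)=0$.

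## 3. Two lemmas

**Lemma 1.** *For every nonzero $a\in L=L(F)$ there are $x,y\in L$ such that $xay$ is either a vertex or $h(d)$, where $d$ is a cycle and $0\ne h\in K[t]$.*

*Proof.* Let $M_n$ be the span of the monomials $\alpha\beta^*$ with $|\beta|\le n$. Choose a nonzero $b\in aL\cap M_n$ with $n$ as small as possible. Multiplying on the right by a suitable vertex $v$, we may assume $b=bv$.

Suppose $n>0$. For every edge $e$ we have $be\in aL\cap M_{n-1}$, so $be=0$. Write
$$b=b_0+\sum_{e\in S}b_ee^*,$$
where $b_0\in M_0v$ and $S$ is a finite nonempty set of edges with source $v$. If $v$ were regular, (CK2) would give $b=\sum bee^*=0$. So $v$ emits an edge $e'\notin S$. Then $b_0e'=be'=0$, and $b_0=0$ by independence of paths. But now $b=\sum_{e\in S}bee^*=0$, a contradiction.

Thus $b$ is a linear combination of paths ending at $v$. Let $\alpha$ be a shortest path occurring in $b$, with coefficient $k\neq 0$. Then
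$$b':=k^{-1}\alpha^*b=v+\sum_i k_i\gamma_i,$$
where the $\gamma_i$ are closed paths at $v$ of positive length. If there are none, we are done.

Otherwise let $d$ be a shortest closed path at $v$ of positive length. It is a cycle. Take $m\ge\max|\gamma_i|$. If $\gamma_i$ is an initial segment of $d^m$, then it is a power of $d$, and $(d^m)^*\gamma_id^m=\gamma_i$. If not, then $(d^m)^*\gamma_i=0$. Hence $(d^m)^*b'd^m=h(d)$ with $h(0)=1$. ∎

From now on $A=L(\Gamma)/J$, and we use the same letters for elements of $L(\Gamma)$ and their images in $A$. Let $E$ be the subgraph of $\Gamma$ formed by the vertices and edges that are nonzero in $A$. Since $\alpha^*\alpha=r(\alpha)$, every path whose range is in $E$ lies in $E$. So the algebraic cycles lie in $E$, and the monomials of $E$ span $A$. The relations (R) and (CK1) for $E$ hold in $A$. The relation (CK2) may fail, because an infinite emitter of $\Gamma$ can be regular in $E$.

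**Lemma 2.** *Let $c$ be an algebraic cycle based at $v$.*

1. *Each vertex on $c$ emits exactly one edge of $E$. Every path $\mu$ of $E$ starting on $c$ satisfies $\mu\mu^*=s(\mu)$ in $A$.*
2. *We have $vAv=K[c]\cong K[t]/(f_c)$, and $c^*$ is the inverse of $c$ in this algebra.*

*Proof.* Since $c^*c=v$, left multiplication by $c$ is injective on the finite-dimensional algebra $K[c]\subseteq A$. So $cz=v$ for some $z\in K[c]$, and $z=c^*cz=c^*$. Thus $c^*\in K[c]$ and $cc^*=v$.

For an edge $e$ on $c$, write $c=\alpha e\beta$. Then $s(e)=\alpha^*cc^*\alpha=e\beta\beta^*e^*$. Left multiplication by $ee^*$ fixes the right side, so $ee^*=s(e)$. Any other edge $e'$ with this source satisfies $e'=ee^*e'=0$. Statement 1 follows by induction on $|\mu|$.

Two paths of $E$ from $v$ with the same range therefore have the form $c^i\mu$ and $c^j\mu$. Their monomial is $c^i\mu\mu^*(c^*)^j=c^i(c^*)^j\in K[c]$. These monomials span $vAv$, which proves statement 2. ∎

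## 4. Proof of the theorem

### Necessity

Suppose that $A\cong L(F)$, and identify the two algebras. Let $c$ be an algebraic cycle of $\Gamma$ based at $v$. By Lemma 2, $B=vAv\cong K[t]/(f_c)$ is commutative and finite-dimensional. Let $g$ be an irreducible factor of $f_c$. We must show that $g$ is linear and $g^2\nmid f_c$.

Apply Lemma 1 in $L(F)$ to the nonzero element $a=(f_c/g)(c)\in B$, obtaining $u=xay$. Replacing $x,y$ by $xv,vy$, we may assume $yAx\subseteq B$. Then $uAu\subseteq xBy$ is finite-dimensional. This excludes $u=h(d)$, since $uAu$ would contain the infinite-dimensional space $h(d)^2K[d]$. So $u$ is a vertex of $F$. Replacing $x$ by $ux$, we may also assume $ux=x$.

Since $yx\in B$, we have $0\ne u=u^2=xa^2(yx)y$. Hence $a^2\neq0$, and so $g^2\nmid f_c$.

Define $\theta(b)=xaby$ for $b\in B$. Then $\theta(v)=u$, and commutativity of $B$ gives
$$\theta(b)\theta(b')=xab(yx)ab'y=(xay)\,xabb'y=\theta(bb').$$
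Thus $\theta$ is a homomorphism $B\to uAu$. It is onto because $uzu=\theta(yzxa)$ for $z\in A$. It kills $g(c)$ because $a\,g(c)=0$. Therefore $uAu$ is isomorphic to the field $K[t]/(g)$.

This field is spanned by the nonzero monomials $m=\alpha\beta^*$ of $F$ with $s(\alpha)=s(\beta)=u$. The powers of such an $m$ are nonzero, homogeneous and linearly dependent, so $\deg m=0$, that is, $|\alpha|=|\beta|$. Now $m^2\ne0$ forces $\alpha=\beta$. So $m$ is a nonzero idempotent of a field, and $m=u$. Hence $uAu=Ku$, and $g$ is linear. ∎

### Sufficiency

Suppose that $J$ is dlf.

**Cut the algebraic cycles.** By Lemma 2, two algebraic cycles sharing a vertex are rotations of each other. Choose a set $C$ of representatives of the algebraic cycles up to rotation. Write each $c\in C$ as $e_c\mu_c$, where $e_c$ is its first edge. Let $G$ be $E$ with all the edges $e_c$ removed. Then $s(c)$ is a sink of $G$, the path $\mu_c$ lies in $G$, and *no cycle of $G$ is algebraic*.

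**Split the vertices.** For $v\in G^0$, define an idempotent $v^\circ\in vAv$ by
$$v^\circ=\sum_{e\in G^1,\ s(e)=v}ee^*\quad\text{if $v$ is regular in $G$},\qquad v^\circ=v\quad\text{otherwise}.$$
By (R) and (CK1),
$$s(e)^\circ e=e,\qquad e^*s(e)^\circ=e^*\qquad(e\in G^1).\tag{1}$$
In particular $v^\circ\ne0$. We now define a finite set $P_v\subseteq vAv$ of nonzero orthogonal idempotents with sum $v$.

* If $v=s(c)$ with $c\in C$, then $K[c]\cong K^{\deg f_c}$ by the dlf hypothesis and the Chinese remainder theorem. Let $P_v$ be its set of coordinate idempotents. Their span $K[c]$ contains $c$ and $c^*$.
* Otherwise, let $P_v=\{v^\circ,\,v-v^\circ\}\setminus\{0\}$.

Idempotents in different sets $P_v$ are also orthogonal, so these sets are disjoint.

Let $F$ have vertex set $\bigcup_vP_v$. For each $e\in G^1$ and each $p\in P_{r(e)}$, give $F$ an edge $(e,p)$ from $s(e)^\circ$ to $p$. Here $s(e)^\circ\in P_{s(e)}$, because $s(e)$ is not a sink of $G$. We claim that
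$$\varphi(p)=p,\qquad\varphi\big((e,p)\big)=ep,\qquad\varphi\big((e,p)^*\big)=pe^*$$
defines an isomorphism $\varphi:L(F)\to A$.

**The relations hold.** Orthogonality and (1) give (R). For (CK1), we have $(pe^*)(e'p')=\delta_{e,e'}\delta_{p,p'}\,p$. A regular vertex of $F$ has the form $v^\circ$ with $v$ regular in $G$, and (CK2) there is the identity
$$\sum_{e\in G^1,\ s(e)=v}\ \sum_{p\in P_{r(e)}}epe^*=\sum_{e\in G^1,\ s(e)=v}ee^*=v^\circ.$$

**The map is onto.** Summing over $p$ shows that the image contains every $v\in G^0=E^0$, and $e,e^*$ for every $e\in G^1$. For $c\in C$ it contains the span of $P_{s(c)}$, hence $c$ and $c^*$. By Lemma 2 it therefore contains the remaining generators $e_c=c\mu_c^*$ and $e_c^*=\mu_cc^*$.

**The map is injective.** The kernel contains no vertex. If it is nonzero, then by Lemma 1 it contains $h(d)$ for some $h\neq0$ and some cycle $d=(e_1,p_1)\cdots(e_n,p_n)$ of $F$. With indices modulo $n$, we have $p_i=s(e_{i+1})^\circ$, and hence $r(e_i)=s(e_{i+1})$. So $\gamma=e_1\cdots e_n$ is a cycle of $G$. By (1), $p_ie_{i+1}=e_{i+1}$, which gives $\varphi(d^k)\gamma=\gamma^{k+1}$ for all $k\ge0$. Thus
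$$0=\varphi(h(d))\,\gamma=h(\gamma)\,\gamma .$$
This makes $\gamma$ an algebraic cycle of $G$, a contradiction. ∎

*Remark.* The graph $F$ is the graph $\Gamma/\!\!/J$ of [KÖ]. The nonzero idempotents $v-v^\circ$ are the sinks added there for breaking vertices, and $P_{s(c)}$ consists of the $\deg f_c$ sinks replacing the base of $c$. So the proof also recovers their explicit description of the quotient.

## 5. Proof of the corollary

We first deduce from Lemma 1 the known fact [AAS, Proposition 2.3.2] that every $L=L(F)$ has zero Jacobson radical. The radical contains no nonzero idempotent. So if it is nonzero, it contains some $h(d)$ as in Lemma 1, and hence $q=d\,h(d)$. Put $v=s(d)$. Since $q\in vLv$ is quasi-regular, $(v+q)z=v$ for some $z\in vLv$.

Let $z_-$ and $z_+$ be the lowest and highest nonzero homogeneous components of $z$, and put $m=1+\deg h$. The element $d^mz_+$ is nonzero, since $(d^m)^*d^mz_+=z_+$. So the lowest component of $(v+q)z$ is $z_-$, and the highest is a nonzero multiple of $d^mz_+$. These have different degrees, which is impossible because $v$ is homogeneous.

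Now suppose that every $f_c$ splits. For each algebraic cycle $c$, let $g_c$ be the product of the distinct linear factors of $f_c$. Then $n_c=g_c(c)\in A$ is nilpotent. It lies in the corner $s(c)As(c)$, which is commutative by Lemma 2, so $(An_cA)^k\subseteq An_c^kA$ for all $k\geq1$. Hence
$$N=\sum_cAn_cA$$
is a sum of nilpotent ideals. In particular, $N$ is nil and lies in the prime radical.

Let $J'$ be the preimage of $N$ in $L(\Gamma)$. Since $N$ is nil, a cycle $c$ that is algebraic modulo $J'$ is algebraic modulo $J$. Its minimal polynomial modulo $J'$ then divides $g_c$. So $J'$ is dlf, and by the theorem $A/N$ is isomorphic to a Leavitt path algebra. Its Jacobson radical is therefore zero, and
$$N\subseteq\text{prime radical of }A\subseteq\text{upper nilradical of }A\subseteq\text{Jacobson radical of }A\subseteq N .$$
All four ideals are equal. If $N=0$, then $A=A/N$ is isomorphic to a Leavitt path algebra. Conversely, if $A$ is isomorphic to a Leavitt path algebra, then its Jacobson radical $N$ is zero. ∎
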